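# The Exponent of Resonance- and Chaos-Assisted Tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the ground-state splitting between two equivalent regular regions of a periodically kicked system, separated by invariant tori, resonance chains and possibly a chaotic sea. Letting $\hbar\to0$ at fixed classical dynamics, we prove upper and lower bounds on the tunneling exponent. They hold for most driving periods and match as the kick becomes weak. No resonance is singled out and no random matrix ansatz is made. The exponent is given by an optimum over all Fourier harmonics of the kick. For the kicked Harper model with a weak kick, this proves the leading term of the resonance-assisted prediction. For kicks with a complex singularity, the single-resonance exponent is too large by an unbounded factor, and the true one is set by the position of the singularity.

## 1 Introduction

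The most basic property of a tunneling process is its exponent. In a static double well the ground-state splitting obeys

$$-\hbar\ln\Delta E\to\int\sqrt{2mV(x)}\,dx\qquad(\hbar\to0),\tag{1}$$

where $V$ is measured from its minima and the integral joins them. This law and its multidimensional version are theorems [1]. Much less is known about dynamical tunneling [2], where the obstacle consists of invariant tori. In a nonintegrable system their complex continuations end at natural boundaries [3], so the usual construction of a tunneling path fails.

Two mechanisms account for what is observed in such systems. Chaotic states mediate the transition and cause large fluctuations, which random matrix models describe [4]. Nonlinear resonances couple the states within a regular region [5]. Schlagheck, Eltschka and Ullmo [6] combined the two and obtained the typical eigenphase splitting

$$\langle\Delta\varphi_0\rangle_g=\Big(\frac{\tau V_{\rm eff}}{\hbar}\Big)^2,\qquad V_{\rm eff}=V_{r:s}\prod_{l=1}^{k-1}\frac{V_{r:s}}{E_0-E_{lr}} .\tag{2}$$

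Here $\tau$ is the driving period, $V_{r:s}$ is the strength of one prominent $r{:}s$ resonance, and $k\simeq I_c/(r\hbar)$ steps lead to the border $I_c$ of the regular region. For weak coupling the exponent of Eq. (2) is $(2I_c/r)\ln(1/V_{r:s})$. Its derivation discards the other resonances and the higher harmonics, applies quantum perturbation theory, and models the sea by a random matrix.

Later work added direct tunneling, action-dependent couplings and sequences of resonances [7], and replaced the perturbation series by integrable normal forms and complex paths [8]. These approximations have been tested over finite ranges of $1/\hbar$. Their validity for $\hbar\to0$, where ever more resonances are resolved, has not been established, and the role of the pendulum couplings has been questioned [9, 10]. Numerical and heuristic studies suggest that complex singularities govern the tunneling tails [5, 11].

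On the rigorous side, quasimodes on Kolmogorov-Arnol'd-Moser (KAM) tori have errors $O(\exp(-c\hbar^{-1/\varrho}))$ with $\varrho>1$ [12]. This does not reach the scale $e^{-c/\hbar}$, and it gives no lower bound.

Our purpose is to determine the exponent for a class of nonintegrable maps. Let the kick have Fourier amplitudes $v_r\ge0$, and let the regular region extend to the action $p_c$. We shall prove that, for most periods,

$$-\hbar\ln\Delta\varphi_0\simeq\sigma\equiv2p_c\,\rho,\qquad \rho\equiv\inf_{r\ge1}\frac1r\ln\frac1{v_r}.\tag{3}$$

The relative error vanishes with the kick strength, the limit $\hbar\to0$ being taken *first*. The action of the kick is thus arbitrarily large compared with $\hbar$.

The upper bound combines WKB states on complex KAM tori with exponential weights in the manner of Combes and Thomas [13]. The lower bound is computed at an imaginary period and carried to real periods by subharmonicity. This device goes back to Herman [14], and Fefferman, Kwon, Shapiro and Weinstein have applied it to static magnetic double wells [15]. Section 2 contains the derivation and ends with the precise statement. Section 3 applies it to the kicked Harper model and its variants.

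## 2 Theory of the tunneling exponent

Let $\hbar=2\pi/N$, let $q$ be an angle, and let $|n\rangle$, $n\in\mathbb Z$, be the states of momentum $p=n\hbar$. We consider the Floquet operator

$$U=e^{-i\tau X/\hbar}\,K\,e^{-i\tau T(\hat p)/\hbar}\,K,\qquad K=e^{-i\tau V(\hat q)/2\hbar},\tag{4}$$

with the following ingredients.

* The kick is $V(q)=\sum_{k\ge1}v_k(1-\cos kq)$, with $v_k\ge0$ and $v_1>0$.
* The kinetic energy $T$ is continuous and $2\pi$-periodic. It satisfies $T\ge T_0\equiv1-\cos p$, with equality near $p=0$. In the two *regular zones* $p_0\le|p|\le p_c\le\pi$ it equals $E+\Omega|p|+T_0$, where $E$ and $\Omega$ are arbitrary.
* The operator $X$ drives the *sea*. It acts separately, and identically, within the window $p_c\le p\le2\pi-p_c$ and each of its translates by multiples of $2\pi$. It is real, positive semidefinite and bounded uniformly in $N$, and its off-diagonal elements are nonpositive.

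We measure the opacity of the sea by a number $c_X\ge0$ such that

$$\langle m_2|e^{-X/\hbar}|m_1\rangle\ge e^{-(c_X+o(1))/\hbar}\tag{5}$$

for some sites with $\hbar m_1\to p_c$ and $\hbar m_2\to2\pi-p_c$. The case without a sea is $p_c=\pi$, $X=0$, $c_X=0$.

Let $U_\pm$ be the restrictions of $U$ to sequences that are periodic or antiperiodic under $n\to n+N$. They describe the symmetric and antisymmetric states of the islands at $p=0$ and $p=2\pi$. A *ground state* of $U_\pm$ is an eigenvector whose squared overlap with the lowest state of $p^2/2+\omega_0^2q^2/2$ exceeds $1/2$, where $\omega_0^2=V''(0)$. The splitting $\Delta\varphi_0$ is the distance between the two ground-state eigenphases. Sets of periods are measured with $d\mathsf P=d\tau/[\pi(1+\tau^2)]$.

Fix $p_c$, a number $\rho_0>0$ and an accuracy $0<\delta<1$. We assume

$$\rho\ge\rho_0,\qquad \sup_k v_k\le\epsilon,\qquad p_0\le\epsilon,\qquad c_X\le\epsilon\rho,\tag{6}$$

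where $\epsilon$ will be chosen small depending only on $p_c,\rho_0,\delta$. Put

$$\gamma=\delta^2/30,\quad R=2/\gamma,\quad d=\gamma\min(\rho_0,1),\quad y=(1-\gamma)\rho,\quad x=y-5d .$$

For periodic functions we use the norm $\|f\|_y=\sum_k|f_k|e^{y|k|}$. Since $v_k\le e^{-k\rho}$, we have

$$\|V\|_y\le2\sum_k\min(\epsilon,e^{-k\rho_0})^\gamma .$$

Hence $\|V\|_y$ tends to zero with $\epsilon$, and so does $\omega_0$. Constants $C,c>0$ never depend on $\hbar$ or $\tau$. Those that multiply the small number $\nu$ below depend only on $R$ and $d$.

**Complex tori.** Let $\tau$ be real with $1/R\le|\tau|\le R$. In each zone $T$ coincides with a function $T^0=c_0+c_1p+T_0$. Let $U^0$ be the operator (4) with $T=T^0$ everywhere and $X=0$. We need the following form of the KAM theorem [16] for its classical map.

*Let $J$ be a closed interval on which $\cos p\ne0$, and let $\nu>0$. There is $\mu>0$, independent of $y,c_0,c_1$, such that $\|V\|_y\le\mu$ implies the following. There are a closed set $\mathcal C\subset J$ without isolated points and a real function $s(I,q)$, periodic in $q$ and vanishing for ${\rm dist}(I,J)>\nu$, with*

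$$|J\setminus\mathcal C|\le\nu,\qquad\|\partial_I^ms\|_{y-d}\le\nu\quad(m=0,1,2).\tag{7}$$

*For each $I\in\mathcal C$, the curve $p=I+\partial_qs(I,q)$ is invariant.*

We recall the iteration in order to show the independence of $y$. For large $k_0$, set

$$k_j=4^jk_0,\quad r_j=k_j^{-4},\quad d_j=2^{-j}d/32,\quad \mu_j=e^{-(3/2)^j\sqrt{k_0}},$$

and $y_0=y-d/4$, $y_{j+1}=y_j-4d_j$, $\mathcal C_0=J$. At step $j$ the map is generated by $I'\theta+\alpha_j(I')+f_j(I',\theta)$, with $|f_j|\le\mu_j$ for ${\rm dist}(I',\mathcal C_j)<r_j$ and $|{\rm Im}\,\theta|<y_j$. For small $\mu$ this holds at $j=0$ with $\alpha_0=\tau T^0$.

Let $\mathcal C_{j+1}$ consist of those $I\in\mathcal C_j$ with $|1-e^{ik\alpha_j'(I)}|\ge k_j^{-2}$ for $0<|k|\le k_j$. Since $\alpha_j''$ stays close to $\tau\cos I$, the measure removed is $O(1/k_j)$. Within distance $r_j/2$ of $\mathcal C_{j+1}$ the divisors still exceed $k_j^{-2}/2$. There we apply the canonical transformation generated by

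$$I\theta+\sum_{0<|k|\le k_j}\frac{f_{j,k}(I)\,e^{ik\theta}}{1-e^{ik\alpha_j'(I)}} ,$$

where $f_{j,k}$ are the Fourier coefficients of $f_j$. With $\alpha_{j+1}=\alpha_j+f_{j,0}$, Taylor's formula and Cauchy estimates give

$$|f_{j+1}|\le k_j^{M}\big(\mu_j^2+\mu_je^{-k_jd_j}\big)\le\mu_{j+1}$$

for a fixed power $M$. Only the losses $d_j$ and $r_j$ enter these estimates, never $y$.

The first $j$ transformations take the circle of action $I$ to a graph $p=I+\partial_qs_j$, where $s_j$ has zero mean and $|s_{j+1}-s_j|\le k_j^M\mu_j$. We multiply the increments of $s_j$ and $\alpha_j$ by smooth cutoffs that equal one near $\mathcal C_{j+1}$ and are supported within $r_{j+1}/4$ of it. This costs only further powers of $k_j$, so their sum $s$ satisfies (7) for large $k_0$. Finally, $\mathcal C$ is the perfect part of $\bigcap_j\mathcal C_j$, which differs from it by a countable set.

We apply this statement to at most four intervals that avoid $0,\pm\pi/2,\pm p_c$ and fill a fraction $1-\gamma$ of $[-p_c,p_c]$. We add the functions $s$ and extend the sum $2\pi$-periodically in $I$. From now on $\mathcal C$ denotes the union of the resulting sets and their translates. For small $\nu$ and $\epsilon$, its measure per period is at least $2p_c(1-2\gamma)$. Its distance from the ends of the zones is at least some $\ell>0$ that depends only on $p_c$ and $\gamma$. We take $\mu\le\nu$.

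**WKB states in a complex strip.** Put $S=Iq+s$ and $a=(\partial_I\partial_qS)^{1/2}$, and let a subscript $n$ denote evaluation at $I=n\hbar$. We define $\phi_n=a_ne^{iS_n/\hbar}$ and claim that

$$U^0\phi_n=[\tilde a_n+O(\hbar)]\,e^{i\tilde S_n/\hbar},\tag{8}$$

with the error measured in $\|\cdot\|_{y-3d}$. Here $\tilde S$ evolves from $S$ by the Hamilton-Jacobi equation, and $\tilde a^2dq$ is the classically transported density $a^2dq$.

The kicks act by multiplication, and $c_0+c_1\hat p$ generates a phase and a real translation. So only $T_0$ needs attention. Let $s(t)$ solve $\dot s+T_0(I+s')=0$, where primes denote $\partial_q$. Its characteristics are $O(\nu)$-close to real translations. Hence $s'$, $s''$ and $s'''$ remain $O(\nu)$ in the strip of half-width $y-5d/2$. For a wave function $u\,e^{i(Iq+s)/\hbar}$, the Schrödinger equation reads

$$i\hbar\dot u=-\tfrac12\sum_\pm e^{\pm i(I+s')}\Big[u(q\pm\hbar)-u(q)+\big(\tfrac{i\hbar}2s''+O(\hbar^2)\big)u(q\pm\hbar)\Big].\tag{9}$$

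The transported amplitude solves $\dot u+\sin(I+s')u'+\frac12s''\cos(I+s')u=0$. It therefore satisfies (9) up to an error $O(\hbar)$ in $\dot u$.

To propagate this error, write $e^{\pm is'}=1+O(\nu)$ in front of the finite differences. The term $1$ gives a real Fourier multiplier, which does not change the moduli $|u_k|$. The remaining terms give

$$\partial_t\|u\|_z\le C\nu\|u'\|_z+C\|u\|_z .$$

Since $\partial_z\|u\|_z=\|u'\|_z$, the evolution is bounded uniformly in $\hbar$ if the width $z$ shrinks at speed $C\nu$. For small $\nu$ the total loss is below $d/2$, and Duhamel's formula proves (8).

Now write $\tilde S-S=-\alpha(I)+b(I,q)$, where $b$ has zero mean in $q$. Then $b$ and its first two $I$-derivatives are $O(\nu)$, also after one $q$-derivative. On the part of $\mathcal C$ in the zone where $T=T^0$, invariance gives $b=0$. There also $\partial_Ib=0$, because no point is isolated. Since $\partial_IS$ is constant along characteristics, we have $\tilde a^2=a^2+\partial_I\partial_qb$. At distance $\Delta I$ from that part of $\mathcal C$, therefore,

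$$\|b\|_{y-3d}\le C\nu\min(\Delta I,\Delta I^2),\qquad\|\tilde a-a\|_{y-3d}\le C\Delta I.\tag{10}$$

**Exponential weights.** Let $\Phi|n\rangle=\phi_n$, $\Gamma=\Phi^*\Phi$ and $A=\Phi^*U\Phi$. These matrices are $N$-periodic, and $\Gamma_{nn}=1$.

For $l=|m-n|>0$, write $(S_n-S_m)/\hbar=(n-m)\theta(q)$. Then $|\theta-q|\le\nu$. Moreover $a_ma_n-\theta'=O(\hbar l)$, because $\theta'$ is the average of $a^2$ between the two actions. As $\theta'e^{i(n-m)\theta}$ is a total derivative,

$$\Gamma_{mn}=\int\frac{dq}{2\pi}\,(a_ma_n-\theta')\,e^{i(n-m)\theta}.$$

Shifting the contour to ${\rm Im}\,q={\rm sgn}(n-m)(y-3d)$ gives

$$|\Gamma_{mn}|\le C\hbar l\,e^{-(x+d)l}.\tag{11}$$

Define a weight $g_n$ by $g_n-g_{n-1}=x$ if ${\rm dist}(n\hbar,\mathcal C)\le\hbar$, and $g_n=g_{n-1}$ otherwise. Its increase $G$ over one period satisfies

$$\hbar G\ge2p_c(1-2\gamma)\,x\ge(1-8\gamma)\,\sigma.\tag{12}$$

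For a matrix $B$, put $B^\zeta_{mn}=e^{\zeta(g_m-g_n)}B_{mn}$. We claim that, in operator norm,

$$\Gamma^\zeta=1+O(\hbar),\qquad A^\zeta=A+O(\hbar)\qquad(\zeta\in\mathbb C,\ |\zeta|\le1).\tag{13}$$

The first relation follows from (11). For the second, only elements with $g_m\ne g_n$ matter, and for them a step of $g$ lies between $m$ and $n$. Choose $U^0$ to match the zone containing that step. Then (10) holds at $I=n\hbar$ with $\Delta I\le2\hbar l$, so that

$$[\tilde a_n+O(\hbar)]e^{ib_n/\hbar}-a_n=O(\hbar l^2e^{C\nu l}).$$

Equations (8) and (11), with the same contour shift, yield for small $\nu$

$$|\langle\phi_m|U^0|\phi_n\rangle|\le C\hbar l^2e^{-(x+d)l}.$$

After weighting, the row and column sums of these elements are $O(\hbar)$.

It remains to bound $\langle\phi_m|U-U^0|\phi_n\rangle$. We use

$$U-U^0=(e^{-i\tau X/\hbar}-1)Ke^{-i\tau T/\hbar}K+K(e^{-i\tau T/\hbar}-e^{-i\tau T^0/\hbar})K$$

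and expand in momentum states. Each term is a path from $n$ to $m$. It has four hops, made by $\Phi,K,K,\Phi^*$, and at most one jump inside a sea window, where $g$ is constant. A hop of length $j$ has amplitude at most $Ce^{C\nu/\hbar}e^{-(x+d)j}$.

Every such path crosses the chosen step of $g$ and also reaches an end of its zone. Its total hop length $L$ thus obeys $L\ge\ell/2\hbar$, and also $xL\ge|g_m-g_n|$. The weighted row and column sums are at most $CN\exp[(C\nu-d\ell/4)/\hbar]$. This is exponentially small for small $\nu$, and (13) follows.

For an $N$-periodic matrix, let $B(\xi)_{mn}=\sum_wB_{m,n+wN}e^{iw\xi}$ be its $N\times N$ Bloch matrix. Put $\chi(z,\xi)=\det(z-U(\xi))$, so that $\xi=0$ and $\xi=\pi$ correspond to $U_+$ and $U_-$. For $|{\rm Im}\,\xi|\le G$ all these sums converge, and

$$\det[z\Gamma(\xi)-A(\xi)]=\det\Gamma(\xi)\;\chi(z,\xi).$$

Moreover, $B(\pi+i\zeta G)$ is diagonally similar to $B^\zeta(\pi)$.

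Let $|z|=e^\kappa$ with $\kappa=\sqrt\hbar$. The inverse of $z\Gamma(\pi)-A(\pi)=\Phi(\pi)^*(z-U_-)\Phi(\pi)$ is $O(1/\kappa)$. Hence (13) gives

$$|\chi(z,\xi)|\le(1+C\hbar/\kappa)^N|\chi(z,\pi)|\le e^{C/\kappa}|\chi(z,\pi)|\qquad(|\xi-\pi|\le G).$$

Estimating the Fourier coefficients in $\xi$ on the lines ${\rm Im}\,\xi=\pm(G-\pi)$, we find

$$|\chi(z,0)-\chi(z,\pi)|\le e^{-G+C/\kappa}|\chi(z,\pi)| .$$

Let $\lambda_j^\pm$ be the eigenvalues of $U_\pm$. On $|z|=e^\kappa$, the polynomial $\prod_j(e^\kappa\lambda_j^--e^{-\kappa}z)$ has the same modulus as $\chi(z,\pi)$, and it has no zeros inside. We apply the maximum principle to the quotient of $\chi(z,0)-\chi(z,\pi)$ by this polynomial and evaluate at $z=\lambda_0^+$. The result is

$$|\lambda_0^+-\lambda_0^-|\le e^{-G+C/\kappa}\prod_{j\ge1}\Big(1+\frac{4\sinh^2\kappa}{|\lambda_0^+-\lambda_j^-|^2}\Big)^{1/2}.\tag{14}$$

The product accounts for all accidental near-degeneracies, with regular and chaotic levels alike.

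**The ground doublet at complex period.** Let $\tau=t-i\eta$ range over the half-disc $|\tau|\le2R$, $\eta\ge0$, where $U$ is a contraction. We take $\epsilon$ so small that $R\omega_0$ is below a suitable absolute constant.

In the variables $q/\sqrt\hbar$ and $p/\sqrt\hbar$, Taylor expansion gives $U=U_{\rm osc}+\hbar U^{(1)}+\dots$ on polynomials times a Gaussian. The remainders are controlled because $T,V\ge0$, while $X$ and $T-T_0$ act only on the Gaussian tails. The kicked oscillator $U_{\rm osc}$ has eigenvalues $e^{-i(n+1/2)\omega}$, with $2\sin(\omega/2)=\tau\omega_0$.

Solving for its ground state to order $\hbar^{20}$ requires division by finitely many factors $1-e^{-in\omega}$. These vanish only at $\tau=0$, to first order, and there all $U^{(j)}$ vanish too. Periodization then gives unit vectors $\psi_\pm$ and a holomorphic function $\Lambda(\tau)=e^{-i\omega/2}+O(\hbar)$ with

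$$U_\pm\psi_\pm=\Lambda\psi_\pm+O(\hbar^{21}),\qquad|\Lambda|\ge e^{-0.51\eta\omega_0}-O(\hbar^{21}).\tag{15}$$

The last bound follows from $|\Lambda|=1+O(\hbar^{21})$ at real $\tau$ and $|\Lambda'/\Lambda|\le0.51\,\omega_0$.

Next we bound the two largest singular values $\mathsf s_1,\mathsf s_2$ of $U_\pm$. Put $F=e^{-\eta T_0/2\hbar}e^{-\eta V/2\hbar}$. Then $U_\pm$ is a product of $F^*$, $F$ and contractions, so $\mathsf s_1\mathsf s_2\le\mathsf s_2(F)^2$. For any $\psi$, with $\psi'=e^{-\eta V/2\hbar}\psi$,

$$\|\psi\|^2-\|F\psi\|^2=\langle\psi'|e^{\eta V/\hbar}-e^{-\eta T_0/\hbar}|\psi'\rangle\ge\frac{0.9\,\eta}\hbar\,\langle\psi'|H'|\psi'\rangle,$$

where $H'=V+\min(T_0,\hbar/10R)$.

Choose cutoffs with $h_1(p)^2+h_2(p)^2=1$, supported in $T_0\le\hbar/10R$ and $T_0\ge\hbar/40R$ respectively, and with slopes $O(\sqrt{R/\hbar})$. The matrix elements of $V$ show that $V-\sum_ih_iVh_i=O(R\omega_0^2\hbar)$, with an absolute constant. Thus

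$$H'\ge h_1(T_0+V)h_1+\frac{\hbar}{40R}h_2^2-O(R\omega_0^2\hbar).$$

The symbol $T_0+V$ has a single, nondegenerate zero on the torus. By the harmonic approximation [17], its second eigenvalue is $\frac32\hbar\omega_0+o(\hbar)$. The second eigenvalue of $H'$ therefore exceeds $1.4\,\hbar\omega_0$. Since $\|\psi'\|\ge\|F\psi\|$, we obtain

$$\mathsf s_1\mathsf s_2\le(1+1.26\,\eta\omega_0)^{-1}\le e^{-1.2\eta\omega_0}.$$

By (15), $U_\pm$ is $O(\hbar^{21})$-close to a block triangular matrix with diagonal blocks $\Lambda$ and $D$, where $D$ acts on $\psi_\pm^\perp$. Applying $U_\pm\wedge U_\pm$ to $\psi_\pm\wedge\psi$ gives $|\Lambda|\,\|D\|\le\mathsf s_1\mathsf s_2+O(\hbar^{21})$. Hence $\|D\|\le|\Lambda|e^{-c\eta}+O(\hbar^{21})$, with $c=0.18\,\omega_0$. The eigenvalues can consequently be labeled so that

$$|\lambda_0^\pm-\Lambda|\le C\hbar^5,\qquad|\lambda_j^\pm/\Lambda|\le e^{-c\eta}+C\hbar^5\quad(j\ge1).\tag{16}$$

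Indeed, for $\eta\ge\hbar^7$ the triangular matrix has resolvent $O(\hbar^{-14})$ at distances of order $\hbar^7$ from $\Lambda$ and from the disc $|z|\le\|D\|$. For $\eta<\hbar^7$, the matrix $U_\pm(\tau)$ is $O(\hbar^6)$-close to the unitary $U_\pm(t)$, whose eigenvalues then move by at most $O(N\hbar^6)$.

**Upper bound on the splitting.** For $\hbar^2\le\vartheta\le1$, consider the harmonic function

$${\rm Re}\,{\rm tr}\,(1+\vartheta-U_\pm/\Lambda)^{-1}-1/\vartheta+1 .$$

By (16), the term $j=0$ of the trace equals $1/\vartheta+O(\hbar)$, and all other terms have positive real part. So the function is positive on the half-disc, and it is at most $CN$ at $\tau=-i$.

At real $\tau$ it is at least $c\,n_\pm(\vartheta)/\vartheta$, where $n_\pm(\vartheta)$ counts the $j\ge1$ with $|\lambda_j^\pm-\Lambda|\le\vartheta$. The harmonic measure of the half-disc, seen from $-i$, has a density bounded below on $[-R,R]$. The mean value property therefore yields

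$$\int_{-R}^Rn_\pm(\vartheta)\,d\tau\le CN\vartheta.\tag{17}$$

For $\vartheta>1$ this bound is trivial.

Let $\mathcal G$ be the set of $\tau\in(-R,R)$ with $n_+(\hbar^2)=n_-(\hbar^2)=0$. It is a finite union of open intervals, since the eigenvalues of an analytic unitary family are analytic. By (17) it misses a measure $O(\hbar)$. On $\mathcal G$ the eigenvectors belonging to $\lambda_0^\pm$ are $O(\hbar^{19})$-close to $\psi_\pm$, so they are the ground states.

By (17), the integral over $\mathcal G$ of the logarithm of the product in (14) is at most

$$CN\int_0^\infty\ln(1+C\kappa^2/\vartheta^2)\,d\vartheta=O(\hbar^{-1/2}).$$

That logarithm is thus below $\hbar^{-3/4}$ outside a set of measure $O(\hbar^{1/4})$. Define

$$u(\tau)=\hbar\ln\big(|\lambda_0^+-\lambda_0^-|/2\big)\le0 .$$

The periods with $|\tau|<1/R$ or $|\tau|\ge R$ have $\mathsf P$-measure below $2\gamma/3$. For small $\hbar$, Eqs. (12) and (14) therefore show that

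$$\tau\in\mathcal G\ \text{ and }\ u(\tau)\le-(1-9\gamma)\sigma\qquad\text{outside a set of $\mathsf P$-measure at most }\gamma.\tag{18}$$

**Imaginary period.** At $\tau=-i$, the operator $U$ is similar to

$$Q=e^{-T/2\hbar}Ke^{-X/\hbar}Ke^{-T/2\hbar},\qquad K=e^{-V/2\hbar}.$$

This matrix is symmetric and positive definite, and our sign assumptions make all its elements nonnegative. By (15) and (16), $\lambda_0^\pm$ are the largest eigenvalues of $Q_\pm$, and they exceed $1/2$.

Let $\psi$ be the normalized real top eigenvector of $Q_-$, indexed by $-N/2<n\le N/2$. We use $|\psi_n|$ as a trial vector for $Q_+$. Since $|(Q_-)_{mn}|\le(Q_+)_{mn}$, the off-diagonal terms can be dropped, and

$$\lambda_0^+-\lambda_0^-\ge2\sum_nQ_{n+N,n}\,\psi_n^2 .$$

The eigenvalue equation gives $\|e^{T/2\hbar}\psi\|\le2$. At least half the weight of $\psi$ thus lies on sites with $T(n\hbar)\le\hbar\ln8$, where $n\hbar=O(\sqrt\hbar)$. For these sites,

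$$Q_{n+N,n}\ge\tfrac18\,K_{n+N,m_2}\,\langle m_2|e^{-X/\hbar}|m_1\rangle\,K_{m_1,n}.$$

Fix $r$ with $v_r>0$, and write a hop length as $jr+j'$ with $0\le j'<r$. Keeping one term of the exponential series bounds the corresponding element of $K$ from below by

$$e^{-\sum_kv_k/2\hbar}\;\frac{(v_r/4\hbar)^j}{j!}\;\frac{(v_1/4\hbar)^{j'}}{j'!}.$$

For both hops, $j\hbar\to p_c/r$. Stirling's formula and (5) give

$$-u(-i)\le\sum_kv_k+c_X+\frac{2p_c}r\ln\frac{4p_c}{e\,r\,v_r}+o(1).$$

Now $4p_c/e<5$, and $\ln5$ is negligible against $\ln(1/v_r)\ge\ln(1/\epsilon)$. Choosing $r$ close to optimal in (3) and using (6), we obtain for small $\epsilon$

$$u(-i)\ge-(1+\gamma)\sigma.\tag{19}$$

**Return to real periods.** Let $m(\tau)$ be the harmonic measure of $\mathbb R\setminus\mathcal G$ in the lower half-plane, and let $\mathcal D=\{m<1/2\}$. This set contains $-i$ and lies in the half-disc $|\tau|<R$.

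The eigenvalues $\lambda_0^\pm$ are simple and holomorphic throughout $\mathcal D$. For $\eta\ge\hbar^4$ this follows from (16). For $\eta<\hbar^4$, the interval $(t-\eta,t+\eta)$ has harmonic measure $1/2$ and must therefore meet $\mathcal G$. Then $U_\pm(\tau)$ is $O(\hbar^3)$-close to a unitary matrix whose ground level is isolated by a distance of order $\hbar^2$.

Consequently $u$ is subharmonic in $\mathcal D$. Define $f=\max(u,-2\sigma)$ on $\mathcal G$, and $f=2\sigma$ on the rest of the real axis. The Poisson integral of $f$ is at least $2\sigma(2m-1)$, so it dominates $u$ where $m=1/2$. It also dominates $u$ on $\mathcal G$. Only finitely many boundary points of $\mathcal D$ remain, and the maximum principle gives

$$u(-i)\le\int f\,d\mathsf P.\tag{20}$$

Let $\mathcal S$ be the set of $\tau\in\mathcal G$ with $u<-(1+\delta/2)\sigma$. By (18), the function $f+(1-9\gamma)\sigma$ is nonpositive outside a set of measure $\gamma$, where it is at most $3\sigma$. On $\mathcal S$ it is at most $-\delta\sigma/2$. Equations (19) and (20) then imply

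$$-10\gamma\le3\gamma-\tfrac\delta2\,\mathsf P(\mathcal S),\qquad\text{that is,}\qquad\mathsf P(\mathcal S)\le26\gamma/\delta .$$

We have $\gamma+26\gamma/\delta<\delta$ and $9\gamma<\delta/2$, and $\Delta\varphi_0$ differs from $|\lambda_0^+-\lambda_0^-|$ by a bounded factor. This proves our result.

> **Theorem.** For every $p_c\in(0,\pi]$, $\rho_0>0$ and $\delta\in(0,1)$ there is $\epsilon>0$ with the following property. For every system (4) that satisfies (6), and for all sufficiently large $N$, the ground states exist and
> $$e^{-(1+\delta)\sigma/\hbar}\le\Delta\varphi_0\le e^{-(1-\delta)\sigma/\hbar},\qquad\sigma=2p_c\inf_{r\ge1}\frac1r\ln\frac1{v_r},$$
> for all periods $\tau$ outside a set of $\mathsf P$-measure less than $\delta$.

The exceptional set depends on $N$, and the threshold for $N$ depends on the system. On any fixed interval of periods, the exceptional fraction is $O(\delta)$. The exponent $\sigma$ therefore also governs the median splitting, and the geometric mean taken outside that set.

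## 3 Application to the kicked Harper model

The choice $T=1-\cos p$, $V=v_1(1-\cos q)$, $X=0$ and $p_c=\pi$ gives the kicked Harper model with unequal amplitudes. The theorem yields

$$-\hbar\ln\Delta\varphi_0\simeq2\pi\ln(1/v_1),$$

with a relative error that vanishes as $v_1\to0$. This is the leading term of Eq. (2) with $r=1$, now established in the presence of all resonances.

To insert a chaotic sea, take $p_c<\pi$ and

$$X=\frac W2\sum_n\big(|n\rangle-|n+1\rangle\big)\big(\langle n|-\langle n+1|\big),$$

summed over the bonds inside the windows. Classically this is a kick $W(1-\cos q)$ with reflecting borders in momentum. Its stochasticity parameter $\tau^2W$ can be arbitrarily large.

By the method of images, the left side of (5) is at least $e^{-W/\hbar}I_{m_2-m_1}(W/\hbar)$, where $I_n$ is the modified Bessel function. The uniform asymptotics of $I_n$ allow the choice

$$c_X=\int_0^{2\pi-2p_c}{\rm arsinh}(p/W)\,dp\le2\pi^2/W .$$

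For a sufficiently strong sea the exponent is thus $2p_c\ln(1/v_1)$. As Ref. [6] assumed, only the regular zones contribute at leading order.

The picture changes when the kick has further harmonics. For an overall amplitude $V_0\to0$, Eq. (3) gives the following exponents.

| Kick | Exponent $\sigma$ to leading order |
|---|---|
| trigonometric polynomial of degree $D$ | $(2p_c/D)\ln(1/V_0)$ |
| $v_k=V_0e^{-k^2}$ | $4p_c\sqrt{\ln(1/V_0)}$ |
| $v_k=V_0k^\beta e^{-ky_*}$ | $2p_c\,y_*$ |

The last line is the decay law that Refs. [5, 6] derive from a complex singularity of the tori, here at distance $y_*$ from the real angles. The true exponent tends to a *finite* limit. Equation (2), for any fixed resonance, gives an exponent that diverges like $\ln(1/V_0)$.

The discrepancy comes from the higher harmonics. Reference [6] neglects them after comparing coupling paths close to the resonance, where the energy denominators are of order $\hbar^2$. Across a finite range of actions the denominators are of order one. One step with $v_2$ then outweighs two steps with $v_1$ whenever $v_2\gg v_1^2$. At leading order, the harmonic to retain is the one with the largest $v_r^{1/r}$.

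Finally, $\sigma$ does not depend on $E$, $\Omega$ or $\tau$. These parameters fix the positions of the resonances through $r\tau(\Omega+\sin|p|)=2\pi s$, so those positions do not affect the leading exponent.

The independence of $E$ has no static counterpart. For the cosine kick without a sea, the instanton action of the averaged Hamiltonian $T+V$ is

$$\int_0^{2\pi}{\rm arcosh}\big(1+T(p)/v_1\big)\,dp .$$

With $\Omega=0$ and $E=v_1^{-\beta}$, $\beta>0$, this is at least $(1+\beta)\,2\pi\ln(1/v_1)$ to leading order. The kicked system still has the exponent $2\pi\ln(1/v_1)$. Its tunneling is therefore exponentially faster than that of the averaged system.

## 4 Conclusion

We have determined the exponent of the ground-state splitting for a class of nonintegrable kicked systems, by bounds that match for weak kicks after $\hbar\to0$. To our knowledge, no such matching bounds were previously available for tunneling through a KAM region. The result recovers the leading exponent of Ref. [6] when the retained harmonic is the optimal one, and corrects it otherwise.

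The theorem gives neither the prefactor nor the Cauchy law of the fluctuations, and it says nothing about the exceptional periods. The lower bound relies on the sign conditions on $v_k$ and $X$. The upper bound relies on a weak kick, so the equal-amplitude Harper model simulated in Ref. [6] is not covered. Removing these two restrictions remains open.
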